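# Short Proofs of the Estimators and Tail Bounds for Stable Random Projections

Claude

*Autonomous unpublished manuscript*

## Abstract

The method of *stable random projections* compresses high-dimensional data while retaining enough information to estimate $l_\alpha$ distances, $0<\alpha\le2$. Li [5] introduced an unbiased *geometric mean estimator* for this task, with explicit tail bounds and an analog of the Johnson-Lindenstrauss (JL) Lemma, and also a *very sparse* version of the projection. We give short, self-contained proofs of these results.

Firstly, we obtain the convergence of very sparse projections, and its rate, from one non-asymptotic inequality.

Secondly, we derive the properties of the estimator from one convex function, the cumulant generating function of $\log|X|$ for a stable variable $X$. Convexity and a single power series replace the infinite-product calculations of [5], and the same constants result.

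Thirdly, we bound that series by a geometric series. This gives a closed-form sample size for every $\alpha$ and every accuracy $\epsilon$, and removes the auxiliary parameter $k_0$ from the left tail bound.

## 1 Introduction

### 1.1 Pairwise Distances and Data Streams

Let $\mathbf A\in\mathbb R^{n\times D}$ hold $n$ data points as its rows. Following Indyk [4], we store only $\mathbf{AR}$, where $\mathbf R\in\mathbb R^{D\times k}$ has i.i.d. $\alpha$-stable entries. All pairwise $l_\alpha$ distances can then be estimated in time $O(nDk+n^2k)$. The map is linear, so it can also be maintained over a data stream. With small $\alpha$, it approximates Hamming norms [2]. In each application, we need an estimator and a rule for choosing $k$.

### 1.2 Previous Analyses

[5] analyzed the geometric mean estimator for all $0<\alpha\le2$; see also the conference version [6]. For $\alpha=1$, where the moments are trigonometric, [9] gave closed-form tail bounds. [7] treated skewed projections, with a left tail bound that again involves $k_0$. [8] gave tail bounds for a different estimator, the sample quantile, in terms of the stable distribution function.

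Our tools are classical. Finding stable moments from an identity in law with an exponential variable is an idea of Shanbhag and Sreehari [11]. The moment formula and the cumulants of $\log|X|$ are known from Zolotarev [12], and [10] used logarithmic moments for estimation. The choice of exponent in Appendix D is the usual one for Bernstein's inequality [1, Chapter 2]. Our contribution is the shorter derivation, together with the closed-form bounds (8) and (14).

### 1.3 Paper Organization

Section 2 summarizes the results. Section 3 treats very sparse projections, and Section 4 treats the estimators. Section 5 compares our proofs with the earlier ones, and Section 6 concludes. The lemmas are proved in the appendices.

## 2 Review of Stable Random Projections and Summary of Results

We write $x\sim S(\alpha,d)$ if $\mathrm E e^{\sqrt{-1}tx}=e^{-d^\alpha|t|^\alpha}$. Let the entries of $\mathbf R$ be i.i.d. $S(\alpha,1)$, and let $u_1,u_2$ be at $l_\alpha$ distance $d>0$. Multiplying characteristic functions shows that the coordinates $x_1,\dots,x_k$ of $\mathbf R^{\mathrm T}(u_1-u_2)$ are i.i.d. $S(\alpha,d)$.

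Throughout, $X\sim S(\alpha,1)$, $\gamma_e$ is Euler's constant, and

$$m(\lambda)=\mathrm E|X|^\lambda,\qquad \mu=\gamma_e\Big(\frac1\alpha-1\Big),\qquad c=\frac{\pi^2}{6}\Big(\frac12+\frac1{\alpha^2}\Big),\qquad b=\max\Big\{1,\frac1\alpha\Big\}.$$

For a fixed power $p>0$, the geometric mean estimator of $d^p$ is

$$\hat E_p=\frac{\prod_{j=1}^k|x_j|^{p/k}}{m(p/k)^k},\qquad k>\frac p\alpha. \tag{1}$$

The two estimators of [5] are the cases $p=1$ and $p=\alpha$. We prove the following.

- Very sparse projections are asymptotically stable, at the rates stated in [5] (Lemma 1).
- $\hat E_p$ is unbiased, its denominator decreases to $e^{p\mu}$, and its relative variance is $p^2c/k+O(1/k^2)$ (Lemma 2).
- Both tails satisfy exponential bounds with the constants of [5] (Lemma 3).
- An explicit $k=O(\log(n)/\epsilon^2)$ recovers all distances among $n$ points within a factor $1\pm\epsilon$ (Lemma 4).

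The last three items form the main result of [5], stated there as Lemmas 2–5.

## 3 Very Sparse Stable Random Projections

Let $0<\alpha<2$ and $0<\beta\le1$. Let $z_1,\dots,z_D$ be i.i.d. and symmetric, with $\mathbf{Pr}(z_i=0)=1-\beta$ and $\mathbf{Pr}(|z_i|>t)=\beta t^{-\alpha}$ for $t\ge1$. For a nonzero data vector $g$, put

$$T=\frac{\sum_i g_iz_i}{(\beta\sum_i|g_i|^\alpha)^{1/\alpha}},\qquad w_i=\frac{|g_i|}{(\sum_s|g_s|^\alpha)^{1/\alpha}},\qquad \rho_1=\sum_iw_i^{2\alpha},\qquad \rho_2=\beta^{1-2/\alpha}\sum_iw_i^2.$$

Let $C=\Gamma(1-\alpha)\cos(\pi\alpha/2)$, read as $\pi/2$ at $\alpha=1$. The next lemma is proved in Appendix A.

**Lemma 1** *For every $D$ and every real $t$,*

$$\Big|\mathrm Ee^{\sqrt{-1}tT}-e^{-C|t|^\alpha}\Big|\le\frac{C^2|t|^{2\alpha}}{2}\,\rho_1+\frac{\alpha t^2}{2(2-\alpha)}\,\rho_2. \tag{2}$$

*In particular, $T\to S(\alpha,C^{1/\alpha})$ in distribution if $\max_iw_i^\alpha/\beta\to0$. The rate is $O(\rho_2)$ for $1\le\alpha<2$, and $O(\max\{\rho_1,\rho_2\})$ for $0<\alpha<1$.*

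As in [5], the rate refers to the characteristic function at a fixed $t$. The limit is positive, so the same rate holds for its logarithm.

For fixed $\beta$, our condition is the condition $\max_iw_i\to0$ of [5]. If $\beta$ varies with $D$, the condition has to involve $\beta$. For example, $g_i=1$ and $\beta=1/D$ give $\mathbf{Pr}(T=0)\to1/e$.

## 4 The Geometric Mean Estimators and Their Tail Bounds

From now on, the entries of $\mathbf R$ are exactly stable.

### 4.1 Two Facts about the Moments

**Proposition 1** *For $-1<\lambda<\alpha$,*

$$m(\lambda)=\frac{\Gamma(1+\lambda)\,\Gamma(1-\lambda/\alpha)}{\Gamma(1+\lambda/2)\,\Gamma(1-\lambda/2)}=\frac2\pi\,\Gamma(\lambda)\,\Gamma\Big(1-\frac\lambda\alpha\Big)\sin\frac{\pi\lambda}2, \tag{3}$$

*where the last expression is read as $1$ at $\lambda=0$.*

**Proof** Take $G\sim S(2,1)=N(0,2)$ and an exponential variable $W$ of mean 1, with $X,G,W$ independent. Conditioning on $X$, or instead on $G$, gives

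$$\mathrm Ee^{-t^2X^2}=\mathrm Ee^{\sqrt{-1}tGX}=\mathrm Ee^{-|tG|^\alpha},\qquad t>0.$$

The left side is $\mathbf{Pr}(|X|W^{-1/2}<1/t)$, and the right side is $\mathbf{Pr}(|G|W^{-1/\alpha}<1/t)$. Hence

$$|X|\,W^{-1/2}\overset{\text{law}}{=}|G|\,W^{-1/\alpha}. \tag{4}$$

Take $\lambda$th moments of these nonnegative variables. We have $\mathrm EW^{-s}=\Gamma(1-s)$ for $s<1$. The normal moments are, by the duplication formula,

$$\mathrm E|G|^\lambda=\frac{2^\lambda}{\sqrt\pi}\,\Gamma\Big(\frac{1+\lambda}2\Big)=\frac{\Gamma(1+\lambda)}{\Gamma(1+\lambda/2)},\qquad\lambda>-1. \tag{5}$$

This proves the first equality in (3). The second is the reflection formula. $\square$

At $\alpha=2$, (5) shows that $m(\lambda)$ is finite for all $\lambda>-1$. In that case the restriction $\lambda<\alpha$ can be dropped, here and in Lemma 3.

The rest of the analysis uses the function

$$H(\lambda)=\log m(\lambda)-\mu\lambda, \tag{6}$$

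which is convex by Hölder's inequality.

**Proposition 2** *We have*

$$H(\lambda)=\frac{c\lambda^2}{2}+O(|\lambda|^3)\qquad\text{as }\lambda\to0, \tag{7}$$

$$H(\lambda)\le\frac{c\lambda^2}{2(1-b|\lambda|)}\qquad\text{for }|\lambda|<\frac1b. \tag{8}$$

**Proof** Insert the Taylor series $\log\Gamma(1-s)=\gamma_es+\sum_{r\ge2}\zeta(r)s^r/r$, valid for $|s|<1$ [3, 8.342], into the four Gamma factors in (3). The linear terms add up to $\mu\lambda$. So for $|\lambda|<1/b$,

$$H(\lambda)=\sum_{r\ge2}a_r\lambda^r,\qquad a_r=\zeta(r)\left(\int_{1/2}^{1/\alpha}u^{r-1}du+(-1)^r\int_{1/2}^{1}u^{r-1}du\right).$$

Since $\zeta(2)=\pi^2/6$, we get $a_2=c/2$, which is (7). Both intervals of integration lie in $[0,b]$, and $\zeta(r)\le\zeta(2)$. Therefore $|a_r|\le b^{r-2}a_2$, and summing the geometric series gives (8). $\square$

### 4.2 Mean and Variance

The next lemma is proved in Appendix B.

**Lemma 2** *The estimator (1) has the following properties.*

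- *It is unbiased: $\mathrm E\hat E_p=d^p$.*
- *Its denominator $m(p/k)^k$ decreases to $e^{p\mu}$ as $k\to\infty$.*
- *For $k>2p/\alpha$,*

$$\mathrm{Var}(\hat E_p)=d^{2p}\left\{\frac{m(2p/k)^k}{m(p/k)^{2k}}-1\right\}=d^{2p}\left(\frac{p^2c}{k}+O\Big(\frac1{k^2}\Big)\right). \tag{9}$$

### 4.3 Tail Bounds and Sample Size

The next lemma is proved in Appendix C.

**Lemma 3** *For $\epsilon>0$, $0<\lambda<\alpha$ and $k>p/\alpha$,*

$$\mathbf{Pr}\big(\hat E_p\ge(1+\epsilon)d^p\big)\le e^{-kI_R},\qquad I_R=\frac\lambda p\log(1+\epsilon)-\log m(\lambda)+\mu\lambda. \tag{10}$$

*For $0<\epsilon<1$, $0<\lambda<1$ and $k\ge k_0>p/\alpha$,*

$$\mathbf{Pr}\big(\hat E_p\le(1-\epsilon)d^p\big)\le e^{-kI_L},\qquad I_L=-\frac\lambda p\log(1-\epsilon)-\log m(-\lambda)-\frac{\lambda k_0}{p}\log m\Big(\frac p{k_0}\Big). \tag{11}$$

At $\epsilon=1$ the left tail has probability zero. The constants of [5] come from substituting (3) and the particular value $\lambda=\epsilon/(pc)$:

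$$\Big(\frac{\epsilon^2}{I_R},\frac{\epsilon^2}{I_L}\Big)=\begin{cases}(M_{R,\alpha,\epsilon},\ M_{L,\alpha,\epsilon,k_0}),&p=1\quad\text{[5, (25) and (28)]},\\ (G_{R,\alpha,\epsilon},\ G_{L,\alpha,\epsilon,k_0}),&p=\alpha\quad\text{[5, (33) and (36)]}.\end{cases} \tag{12}$$

This value is always admissible in (11), because $c\ge\pi^2/8>1$ and $\alpha c\ge\sqrt2\pi^2/6>1$. It is admissible in (10) when $\alpha=2$, or when

$$\epsilon<p\alpha c. \tag{13}$$

For both choices of $p$, (13) includes every $\epsilon\le1$.

Condition (13) is not stated in [5], but the proof there needs it for the moment to be finite, and it cannot simply be omitted. Take $\alpha=p=1$, $k=2$ and $\epsilon=7\pi^2/8$. The printed bound is then $2(1+\epsilon)^{-7}<10^{-6}$, whereas the probability is at least $\mathbf{Pr}(|X|>2(1+\epsilon))^2>10^{-3}$. Both (10), with $\lambda<\alpha$, and the next lemma apply to every $\epsilon>0$.

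The next lemma is proved in Appendix D.

**Lemma 4** *Let $\epsilon>0$, $y=\log(1+\epsilon)$ and $N=2p(pc+by)/y^2$. For $k\ge2pb$,*

$$\mathbf{Pr}\big(\hat E_p\ge(1+\epsilon)d^p\big)\le e^{-k/N},\qquad \mathbf{Pr}\Big(\hat E_p\le\frac{d^p}{1+\epsilon}\Big)\le(1+\epsilon)\,e^{-k/N}. \tag{14}$$

*Consequently, let $n\ge2$, $0<\delta<1$, and*

$$k\ge N\log\frac{(2+\epsilon)n^2}{2\delta}. \tag{15}$$

*Then, with probability at least $1-\delta$, $|\hat E_p-d^p|\le\epsilon d^p$ holds simultaneously for all pairs among $n$ given points.*

For $\epsilon\le1$ we have $N=(2p^2c+O(\epsilon))/\epsilon^2$, so (15) is $k=O(\log(n/\delta)/\epsilon^2)$. At $p=\alpha$, the leading constant is $\pi^2(\alpha^2+2)/6$, which agrees with that of [6] as quoted in [7]. Moreover, at $p=\alpha$ we have $N\le(\pi^2+4y)/y^2$ for all $0<\alpha\le2$, including the very small $\alpha$ used for Hamming norms.

## 5 Comparing the Proofs

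The use of Markov's inequality in Appendix C and the splitting of the integral in Appendix A are as in [5]. The other steps compare as follows.

| Step | In [5] | Here |
|---|---|---|
| Moment formula | Assembled from [12]; checked for $\lambda\ge0$ with a further quoted formula and an integral table | The identity (4) |
| Monotone denominator | Infinite products for $\Gamma$ and $\sin$, then an outlined sign analysis of two derivatives | Convexity of $H$ |
| Limit and variance | Two separate infinite-product expansions | The expansion (7) |
| Sample size | Stated as a consequence of the tail bounds, whose constants are plotted | Closed form, from (8) |
| Sparse projections | Series for the logarithm of a product, with the remainder not estimated | The inequality (2) |

The sample size does require an argument beyond (12). For fixed $k_0$ and $\lambda=\epsilon/(pc)$, (7) gives

$$I_L=-\frac{\epsilon k_0}{p^2c}H\Big(\frac p{k_0}\Big)+O(\epsilon^2),$$

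which is negative for small $\epsilon$. Thus $k_0$ has to grow as $\epsilon$ shrinks. Lemma 4 shows that the entire effect of the bias correction on the left tail bound is a factor of at most $1+\epsilon$.

## 6 Conclusion

The geometric mean estimator is governed by the convex function $H$. Convexity gives the monotone correction factor, the quadratic term gives the variance, and a geometric bound on the higher terms gives the JL-type lemma. One argument covers the distance and all of its positive powers, for every $0<\alpha\le2$.

## A Proof of Lemma 1

We first check that

$$\alpha\int_0^\infty\frac{1-\cos sx}{x^{1+\alpha}}\,dx=C|s|^\alpha. \tag{16}$$

By scaling, the left side is $C'|s|^\alpha$ for some constant $C'$. Putting $s=G\sim N(0,2)$ and averaging gives

$$C'\,\mathrm E|G|^\alpha=\alpha\int_0^\infty(1-e^{-x^2})x^{-1-\alpha}dx=\Gamma(1-\alpha/2).$$

By (5) and the reflection formula, $C'=\pi/(2\Gamma(\alpha)\sin(\pi\alpha/2))=C$.

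Let $s_i=tw_i\beta^{-1/\alpha}$ and $q_i=C|t|^\alpha w_i^\alpha$. By (16), the characteristic function of the $i$th summand of $T$ is

$$\varphi_i=1-\beta\alpha\int_1^\infty\frac{1-\cos s_ix}{x^{1+\alpha}}dx=1-q_i+r_i,\qquad 0\le r_i=\beta\alpha\int_0^1\frac{1-\cos s_ix}{x^{1+\alpha}}dx\le\frac{\beta\alpha s_i^2}{2(2-\alpha)}.$$

The numbers $\varphi_i$ and $e^{-q_i}$ have modulus at most 1, and $|e^{-q_i}-1+q_i|\le q_i^2/2$. The usual telescoping of products gives

$$\Big|\prod_i\varphi_i-\prod_ie^{-q_i}\Big|\le\sum_i|\varphi_i-e^{-q_i}|\le\sum_i\Big(\frac{q_i^2}2+r_i\Big).$$

This is (2), since $\sum_iw_i^\alpha=1$.

With $\eta=\max_iw_i^\alpha/\beta$, we have $\rho_1\le\eta$ and $\rho_2\le\eta^{2/\alpha-1}$. Convergence follows from Lévy's continuity theorem. Finally, $\rho_1\le\rho_2$ when $\alpha\ge1$. $\square$

## B Proof of Lemma 2

Put $Z=\hat E_p/d^p$ and $\Delta_k=H(p/k)/(p/k)$, so that $m(p/k)^k=e^{p(\mu+\Delta_k)}$. Since $H$ is convex and $H(0)=H'(0)=0$, the chord slope $H(s)/s$ decreases to 0 as $s\downarrow0$. Thus

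$$\Delta_k\downarrow0\qquad\text{as }k\to\infty, \tag{17}$$

which proves the claim about the denominator.

By independence, whenever $m(\lambda)$ is finite,

$$\mathrm EZ^{k\lambda/p}=\frac{m(\lambda)^k}{m(p/k)^{k^2\lambda/p}}=\exp\big(k[H(\lambda)-\lambda\Delta_k]\big). \tag{18}$$

Taking $\lambda=p/k$ gives $\mathrm EZ=1$. Taking $\lambda=2p/k$ gives the exact variance, and by (7),

$$\log\mathrm EZ^2=k\big[H(2p/k)-2H(p/k)\big]=\frac{p^2c}{k}+O\Big(\frac1{k^2}\Big).\qquad\square$$

## C Proof of Lemma 3

Apply Markov's inequality to $Z^{\pm k\lambda/p}$ and use (18). For $y>0$,

$$\mathbf{Pr}(Z\ge e^{y})\le\exp\big(-k[\lambda y/p-H(\lambda)+\lambda\Delta_k]\big),\qquad0<\lambda<\alpha, \tag{19}$$

$$\mathbf{Pr}(Z\le e^{-y})\le\exp\big(-k[\lambda y/p-H(-\lambda)-\lambda\Delta_k]\big),\qquad0<\lambda<1. \tag{20}$$

By (17), $0\le\Delta_k\le\Delta_{k_0}$. Using $\Delta_k\ge0$ and $y=\log(1+\epsilon)$ in (19) gives (10). Using $\Delta_k\le\Delta_{k_0}$ and $y=-\log(1-\epsilon)$ in (20) gives (11). $\square$

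## D Proof of Lemma 4

Choose $\lambda=y/(pc+by)$, which is less than $1/b=\min\{1,\alpha\}$. By (8), $H(\pm\lambda)\le\lambda y/(2p)$, so

$$\frac{\lambda y}{p}-H(\pm\lambda)\ge\frac{\lambda y}{2p}=\frac1N.$$

Since $k\ge2pb$, (8) also gives $k\Delta_k\le pc$. Hence $0\le k\lambda\Delta_k\le\lambda pc\le y$. Substituting these bounds into (19) and (20) proves (14).

Now assume (15). The logarithm there is at least $y$, so $k\ge Ny\ge2pb$ and (14) applies. Coincident points are estimated exactly. There are fewer than $n^2/2$ other pairs, and since $1/(1+\epsilon)>1-\epsilon$, each fails with probability at most $(2+\epsilon)e^{-k/N}\le2\delta/n^2$. The union bound completes the proof. $\square$
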